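\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathfrak n}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal continuity correction for barrier options in L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare barrier options monitored at $n$ dates with continuously monitored ones in exponential
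L\'evy models. An explicit shift of the barrier reduces the difference to $O(1/n)$, uniformly over
bounded pay-offs, for every L\'evy process with a Gaussian component and for a large class of pure
jump processes. When there is a Gaussian component, no shift gives a better rate, and the classical
shift attains this rate exactly when the jump part has bounded variation. The proof compares the
Wiener--Hopf factors of the process with those of the sampled random walk.
\end{abstract}

\noindent{\bf Key words.} Barrier option, Continuity correction, Exponential L\'evy model,
Wiener--Hopf factorization.

\noindent{\bf AMS subject classifications.} 60G51, 60G50, 91G20

\section{Introduction}

Broadie, Glasserman and Kou \cite{BGK} and Kou \cite{Kou} showed that, in the Black--Scholes model,
a barrier option monitored at $n$ dates has the price of a continuous option with a shifted barrier,
up to $o(1/\sqrt n)$. Their work rests on the corrected diffusion approximations of Siegmund and Yuh
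\cite{Sie,SY}. Dia and Lamberton \cite{DL} proved the same formula, with the same shift and the same
remainder, for integrable jump-diffusions with finitely many jumps and any bounded measurable
pay-off. Related corrections are known for diffusions \cite{GM} and for random walks \cite{DTW},
and terms of higher order were derived by matched asymptotic expansions in \cite{HS}.

For L\'evy processes with infinitely many jumps, the strongest result we know is due to Bisewski and
Ivanovs \cite{BI}. They assume that the process is attracted in small time to a Brownian motion or to
a stable process of index larger than one, and use the zooming-in theory of \cite{Iva} to find the
leading term of the probability that a crossing of the barrier is not observed. Their theorem
concerns a constant pay-off and gives no rate for the remainder. It also excludes the index one, which
is that of the normal inverse Gaussian model.

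We prove a continuity correction with remainder $O(1/n)$, uniformly over all bounded pay-offs. It
applies to all the processes considered in these results of \cite{DL} and \cite{BI}, and also to the
usual models of index one. No moments and no regularity of the L\'evy measure are required. The shift
is a single integral of the characteristic exponent. For processes with a Gaussian component we find
the exact order of the error for every shift, which shows that $1/n$ is optimal. We also show that
the theorem is false for general L\'evy processes of unbounded variation.

When the monitoring dates form a Poisson process, the supremum up to an exponential time is
distributed as the observed maximum plus an independent variable; see Albrecher and Ivanovs \cite{AI}
and Boxma and Mandjes \cite{BM}. Our starting point is that this decomposition holds for a regular
grid too, provided the extra term is allowed to have a signed distribution. This distribution has
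bounded total variation, its truncated mean is the shift, and its truncated second moment is
$O(1/n)$. Most of the work consists in showing that the law of the supremum is smooth enough for a
Taylor expansion.

Section~\ref{sec:main} contains the results and their application to option prices.
Section~\ref{sec:density} gives estimates for the transition density at complex times. In
Section~\ref{sec:WH} we obtain the decomposition just described, together with an integral
representation of both prices. Section~\ref{sec:reg} deals with the regularity of the supremum, and
the main theorem is proved in Section~\ref{sec:proof}. The lower bounds are in
Section~\ref{sec:gauss}. Section~\ref{sec:other} treats processes of bounded variation and the
counterexample.

\section{Continuity correction formulas}\label{sec:main}

Let $X$ be a L\'evy process with triplet $(\gamma,\sigma^2,\nu)$ and exponent $\psi$, so that
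$\E e^{i\xi X_t}=e^{-t\psi(\xi)}$. We fix a maturity $T>0$ and set
\[
h=\frac Tn,\qquad M_t=\sup_{s\le t}X_s,\qquad m_t=\inf_{s\le t}X_s,\qquad
M^n_T=\max_{0\le k\le n}X_{kh}.
\]
The error made by shifting a barrier $x>0$ by $d$ is measured by
\[
D_n(x,d)=\sup_{|g|\le1}\Big|\E\big[g(X_T)\ind_{\{M^n_T<x\}}\big]
-\E\big[g(X_T)\ind_{\{M_T<x+d\}}\big]\Big|,
\]
where $g$ ranges over Borel functions. Theorem 2.1 of \cite{DL} states that, if $X$ is integrable,
$\sigma>0$ and $\nu(\R)<\infty$, this difference is $o(1/\sqrt n)$ for each fixed $g$ when
$d=\beta_1\sigma\sqrt h$. Here $\beta_1=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$ (see \cite{AGP}).

Our assumption is that, for some $c>0$,
\begin{equation}\tag{H1}
\Re\psi(\lambda\xi)\ge c\,\lambda\,|\psi(\xi)|>0\qquad\text{for all }\lambda\ge1,\ \xi\ge1 .
\end{equation}
It is enough to check this for large $\xi$, because the zeros of $\Re\psi$ form a group. Condition
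(H1) holds in each of the following cases.
\begin{itemize}
\item $\sigma>0$, whatever $\gamma$ and $\nu$ are. Indeed $\psi(\xi)\sim\sigma^2\xi^2/2$.
\item $\psi(\xi)\sim\kappa\xi^\alpha L(\xi)$ as $\xi\to\infty$, with $\Re\kappa>0$, $\alpha>1$ and $L$
slowly varying (use Potter's bounds). This covers the class of \cite{BI}, in particular the CGMY
model with $Y>1$.
\item $\psi(\xi)\sim\kappa\xi$ with $\Re\kappa>0$, as in the normal inverse Gaussian and Meixner models.
\end{itemize}
We define the shift by
\begin{equation}\label{delta}
\delta_n=\frac1\pi\int_1^\infty\log\left|\frac{h\psi(\xi)}{1-e^{-h\psi(\xi)}}\right|\frac{d\xi}{\xi^2}.
\end{equation}
This is modeled on Siegmund's integral for $\beta_1$ in \cite{Sie}. Since $|1-e^{-z}|\le|z|$ for
$\Re z\ge0$, we have $\delta_n\ge0$. The integrand involves the function
$\ell(z)=\log\big(z/(1-e^{-z})\big)$, $\Re z>0$. On any sector $|\arg z|\le\theta_1<\pi/2$, it satisfies
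\begin{equation}\label{ell}
\ell(z)=\frac z2+O(|z|^2),\qquad |\ell'(z)|\le\frac C{1+|z|},\qquad|\ell''(z)|\le\frac C{(1+|z|)^2}.
\end{equation}
Under (H1), the values $\psi(\xi)$, $\xi\ge1$, lie in such a sector. If $\psi(\xi)\sim\kappa\xi^\alpha$
with $\Re\kappa>0$, then $\delta_n$ is of order $h^{1/\alpha}$ for $\alpha>1$, and
$\delta_n\sim\frac{\Re\kappa}{2\pi}h\log(1/h)$ for $\alpha=1$.

\begin{thm}\label{main}
Assume {\rm(H1)} and let $x_0>0$. There is a constant $C$ such that, for all $n\ge1$, $x\ge x_0$ and
$d\ge0$,
\[
D_n(x,d)\le C\Big(\frac1n+|d-\delta_n|\Big).
\]
In particular, uniformly over $x\ge x_0$ and Borel functions $g$ with $|g|\le1$,
\[
\E\big[g(X_T)\ind_{\{M^n_T<x\}}\big]=\E\big[g(X_T)\ind_{\{M_T<x+\delta_n\}}\big]+O\Big(\frac1n\Big).
\]
\end{thm}

When there is a Gaussian component, this bound can be reversed. We write $u\asymp v$ if $u/v$ is
bounded above and below by positive constants.

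\begin{thm}\label{sharp}
Let $X$ be any L\'evy process with $\sigma>0$, and let $x>0$. For $n$ large enough, uniformly in
$d\in[0,1]$,
\begin{equation}\label{two}
D_n(x,d)\asymp\frac1n+|d-\delta_n|.
\end{equation}
For the classical shift we have
\begin{equation}\label{bgk}
D_n\Big(x,\frac{\beta_1\sigma\sqrt T}{\sqrt n}\Big)\asymp\frac1n+
\frac1{\sqrt n}\int_{|y|\le1}|y|\Big(|y|\wedge\frac1{\sqrt n}\Big)\nu(dy).
\end{equation}
This is always $o(1/\sqrt n)$. It is $O(1/n)$ if and only if $\int_{|y|\le1}|y|\,\nu(dy)<\infty$.
\end{thm}

In the setting of \cite{DL}, the exact order of the error is therefore $1/n$. If $\sigma>0$ and the
small jumps are those of a stable process of index $\alpha\in(1,2)$, the classical shift leaves an
error of order $n^{-(3-\alpha)/2}$, whereas $\delta_n$ still gives $1/n$.

For the usual processes of bounded variation, no shift is needed. One of our conditions for this is
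that, for some $0<\alpha\le\alpha'<1$ and $c,C>0$,
\begin{equation}\tag{H2}
0<c\,\lambda^{\alpha}|\psi(\xi)|\le\Re\psi(\lambda\xi)\le C\lambda^{\alpha'}|\psi(\xi)|
\qquad\text{for all }\lambda\ge1,\ \xi\ge1 .
\end{equation}

\begin{prop}\label{bv}
Let $x>0$. We have $D_n(x,0)=\P(M^n_T<x\le M_T)=O(1/n)$ in each of the following cases:
\begin{enumerate}
\item[(i)] {\rm(H2)} holds;
\item[(ii)] $X$ has bounded variation and negative drift;
\item[(iii)] $X$ has bounded variation and positive drift, and $X_{t_0}$ has a bounded density for
some $t_0<T$.
\end{enumerate}
\end{prop}

One might hope to replace (H1) by the sole assumption of unbounded variation. This is impossible,
whatever shift is used.

\begin{prop}\label{counter}
Let $T=1$. There is a symmetric L\'evy process of unbounded variation, with bounded jumps, such that
\[
\limsup_{n\to\infty}\ n\inf_{d\in\R}\ \max_{x\in\{1/3,\,2/3\}}\big|\P(M^n_1<x)-\P(M_1<x+d)\big|=\infty .
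\]
\end{prop}

\begin{rmq}
We do not claim that (H1) is necessary, and some processes of unbounded variation, such as the
asymmetric $1$-stable ones, are not covered. The optimality of the rate $1/n$ is proved only for
$\sigma>0$.
\end{rmq}

Now let $S_t=S_0e^{X_t}$ be the price of a stock under the pricing measure, with $\E e^{X_1}<\infty$.
Consider a knock-in or knock-out call or put without rebate, whose barrier $H$ is not breached at
time $0$. Let $V(H)$ and $V^n(H)$ be its prices under continuous and discrete monitoring.

\begin{prop}\label{prices}
Under {\rm(H1)}, with the upper signs for up options and the lower signs for down options,
\[
V^n(H)=V\big(He^{\pm\delta_n}\big)+O(1/n),\qquad V(H)=V^n\big(He^{\mp\delta_n}\big)+O(1/n).
\]
\end{prop}

\begin{proof}
Neither (H1) nor $\delta_n$ changes when $X$ is replaced by $-X$. Puts have a bounded pay-off, so it
suffices to apply Theorem~\ref{main} at the levels $x=|\log(H/S_0)|$ and $x-\delta_n$. For calls we
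use, as in \cite{DL}, the probability with density proportional to $e^{X_T}$, which makes the pay-off
bounded. Under this probability $X$ has exponent $\bar\psi$, where
\[
\bar\psi(\xi)-\psi(\xi)=-i\sigma^2\xi+\int(1-e^{i\xi y})(e^y-1)\,\nu(dy).
\]
This difference is $O(\xi)$, and it is $o(\xi)$ if $\sigma=0$. In both cases it is $o(\Re\psi(\xi))$,
so $\bar\psi$ satisfies (H1). It remains to check that the corresponding shift is $\delta_n+O(h)$. By
\eqref{ell}, $|\Im\ell'(z)|\le C(|z|\wedge|z|^{-1})$. Hence
\[
|\Re\ell(h\bar\psi)-\Re\ell(h\psi)|\le Ch|\Re(\bar\psi-\psi)|+Ch\xi\,\big(|h\psi|\wedge|h\psi|^{-1}\big).
\]
We integrate against $\xi^{-2}d\xi$ over $[1,\infty)$. The first term gives at most
$Ch\int(|y|\wedge1)|e^y-1|\nu(dy)$. The second gives $O(h)$, because
$|\psi(\lambda\xi)|\ge c\lambda|\psi(\xi)|$.
\end{proof}

\section{Estimates for the transition density}\label{sec:density}

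In Sections \ref{sec:density}--\ref{sec:proof} we assume (H1) or (H2), and under (H1) we set
$\alpha=1$. As $D_n\le2$, we may assume that $h$ is small. The positive constants $c,C,N$ may change
from line to line. They depend on the law of $X$, on $T$, on $x_0$ and on the weights introduced
below, but not on $h$. We write $\|\cdot\|$ for the total variation norm of a complex measure, or the
$L^1$ norm of a function. The Dirac mass at $u$ is $\epsilon_u$, and
$\Delta_uf=f*(\epsilon_u-\epsilon_0)$. Exponentials of measures are taken in the sense of convolution.

The time needed by $X$ to move a distance $r\in(0,1]$ is described by Pruitt's function
\[
\tau(r)=c_0\Big(\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{y^2}{r^2}\Big)\nu(dy)\Big)^{-1},
\]
where $c_0$ is chosen so that $\tau(1)=1$. We always have
$c\Re\psi(1/r)\le1/\tau(r)\le Cr\int_0^{1/r}\Re\psi(\xi)d\xi$. Our assumptions therefore give, for
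$0<r\le R\le1$,
\begin{equation}\label{scale}
\Re\psi(1/r)\asymp\sup_{|\xi|\le1/r}|\psi(\xi)|\asymp\frac1{\tau(r)},\qquad
\Big(\frac rR\Big)^2\le\frac{\tau(r)}{\tau(R)}\le C\Big(\frac rR\Big)^\alpha .
\end{equation}
Under (H2) we also have $\tau(r)/\tau(R)\ge c(r/R)^{\alpha'}$. Averaging $1-\Re e^{-t\psi}$ over
$[0,1/r]$, we get
\begin{equation}\label{small}
\E\big(1\wedge X_t^2/r^2\big)\le Ct/\tau(r).
\end{equation}
The function $\tau$ is an increasing bijection of $(0,1]$. Let $a$ be its inverse, extended by $a(t)=1$
for $t\ge1$. Then
\begin{equation}\label{inv}
a(t)\le\sqrt t,\qquad\text{and}\qquad r/a(t)\le(\tau(r)/t)^{1/2}\quad\text{for }\tau(r)\le t\le1 .
\end{equation}

We call {\em weight} a bounded nondecreasing function $\omega\ge0$ on $[0,\infty)$ such that
$\omega(y)/y^2$ is nonincreasing and $\omega\le C\tau$ on $(0,1]$. The square root of a weight is
subadditive. We speak of a {\em $\pm$weight} if moreover $\int\omega(y^\pm)\nu(dy)<\infty$. For example,
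$y^2\wedge1$ is a $\pm$weight for both signs. A weight defined only on $[0,1]$ is extended by its
value at $1$.

\begin{lem}\label{dens}
There are $\theta\in(0,\pi/4)$ and $b>0$ with the following properties. For $t$ in the sector
$\Sigma=\{t\ne0:|\arg t|\le\theta\}$, the function $e^{-t\psi}$ is the Fourier transform of a smooth
function $p_t$. The map $t\mapsto p_t\in L^1$ is holomorphic near $\Sigma$. For $k=0,1,2$ and every
$\pm$weight $\omega$,
\[
\|p_t^{(k)}\|\le\frac{Ce^{b|t|}}{a(|t|)^k},\qquad
\int\omega(y^\pm)|p_t^{(k)}(y)|\,dy\le\frac{C|t|e^{b|t|}}{a(|t|)^k}.
\]
\end{lem}

\begin{proof}
We separate the small and large jumps, as in \cite{SSW}. Let $s=|t|$ and $r=a(s)$, so that
$1\le s/\tau(r)\le1+s$. The restriction $\nu_r$ of $\nu$ to $\{|y|>r\}$ satisfies $s\|\nu_r\|\le C(1+s)$.
Set
\[
\phi(\xi)=t\psi(\xi/r)-t\int(1-e^{i\xi y/r})\,\nu_r(dy).
\]
If $\theta$ is small and $|\arg t|\le2\theta$, then $\Re\phi(\xi)\ge c|\xi|^\alpha-C(1+s)$ by
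\eqref{scale}. The L\'evy--Khintchine formula gives $|\phi^{(k)}|\le C(1+s)$ for $k\ge2$. As $\phi(0)=0$
and $|\phi(1)|\le C(1+s)$, it follows that $|\phi'(\xi)|\le C(1+s)(1+|\xi|)$. After four integrations by
parts, we see that the inverse Fourier transform of $e^{-\phi}$ and its first two derivatives are
bounded by $Ce^{Cs}(1+|y|)^{-4}$.

The large jumps contribute the factor $\exp(t\nu_r-t\|\nu_r\|\epsilon_0)$, whose modulus is at most
$e^{2s\|\nu_r\|}$ times the compound Poisson law with L\'evy measure $s\nu_r$. Thus $|p_t^{(k)}|$ is at
most $Ce^{Cs}r^{-k}$ times the density of $rY+\sum_{i\le P}Y_i$. Here $Y$ has a density proportional
to $(1+|y|)^{-4}$, and the sum is an independent variable with this compound Poisson law. We conclude
by using the subadditivity of $\sqrt\omega$ and the bounds
\[
\E\,\omega(r|Y|)\le\omega(r)\E(1+Y^2)\le Cs,\qquad
\E\Big[P\sum_{i\le P}\omega(Y_i^\pm)\Big]\le C(1+s)s .
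\]
Finally, $p_t(y)$ is holomorphic in $t$ for each $y$, and $\|p_t\|$ is locally bounded. This gives
holomorphy in $L^1$.
\end{proof}

From now on $q_0=(b+1)/\cos\theta$, so that $|e^{-q_0t}|e^{b|t|}\le e^{-|t|}$ on $\Sigma$.

We compare sums with integrals by a version of the Abel--Plana formula. Let $\varrho$ be the complex
measure equal to $dt$ on $(0,h/2)$ and to $dt/(1-e^{\mp2\pi it/h})$ on the rays
$\Gamma_\pm=h/2+e^{\pm i\theta}[0,\infty)$. Suppose that $f$ is holomorphic near $\Sigma$, with values in
a Banach space, integrable at $0$, and exponentially decreasing in $\Sigma$. The residue theorem gives
\begin{equation}\label{AP}
\int_0^\infty f(t)\,dt-h\sum_{k\ge1}f(kh)=\int f\,d\varrho .
\end{equation}
Moreover,
\begin{equation}\label{rho}
|\varrho|(dt)\le Ce^{-2\pi|\Im t|/h}|dt|,\qquad
\int|t|^{s-1}|\varrho|(dt)\le Ch^s\quad\text{for }s=\tfrac12,\,1 .
\end{equation}

\section{Representation using the Wiener--Hopf factors}\label{sec:WH}

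Let $\ee$ be an independent exponential time of rate $q$. Denote by $F_q^+$ and $F_q^-$ the laws of
$M_\ee$ and $m_\ee$. Denote by $G_q^+$ and $G_q^-$ the laws of the maximum and the minimum of $X_{kh}$,
$0\le k\le\ee/h$. We recall the Wiener--Hopf factorization (\cite[Chapter VI]{Ber},
\cite[Chapter XVIII]{Fel}). The pair $(M_\ee,X_\ee-M_\ee)$ has law $F_q^+\otimes F_q^-$, and the
corresponding pair for the random walk has law $G_q^+\otimes G_q^-$. Let $\mu_t^\pm$ be the measure
$\ind_{\{\pm y>0\}}p_t(y)dy$ minus its total mass times $\epsilon_0$. Then
\begin{equation}\label{spitzer}
F_q^\pm=\exp\int_0^\infty e^{-qt}\mu_t^\pm\frac{dt}t,\qquad
G_q^\pm=\exp\sum_{k\ge1}\frac{e^{-qkh}}k\mu_{kh}^\pm ,
\end{equation}
where the first identity is understood through Fourier transforms. We omit the index $q$ when
$q=q_0$, and $\ee$ has rate $q_0$ unless otherwise stated. We also set $w(y)=1-e^{-y}$.

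\begin{lem}\label{J}
We have $F^\pm=G^\pm*J^\pm$, where $J^\pm$ is a complex measure of total mass $1$ on $\pm[0,\infty)$,
with $\|J^\pm\|\le C$. For every $\pm$weight $\omega$,
\[
\int\omega(|y|)\,|J^\pm|(dy)\le Ch,\qquad\text{and}\qquad\int(|y|\wedge1)\,J^\pm(dy)=\delta_n+O(h).
\]
\end{lem}

\begin{proof}
By symmetry we only consider the upper sign. In view of \eqref{AP} and \eqref{spitzer}, we take
$J^+=\exp\int e^{-q_0t}\mu_t^+\varrho(dt)/t$. The segment $(0,h/2)$ contributes an infinitely divisible
probability. The two rays contribute the exponential of a measure of bounded norm. Hence $|J^+|$ is
at most $C$ times the law of the sum of the points of a Poisson process on $(0,\infty)$ with intensity
\[
\Lambda(dy)=\Big(\int|e^{-q_0t}p_t(y)|\,\frac{|\varrho|(dt)}{|t|}\Big)dy .
\]
Lemma~\ref{dens}, the Cauchy--Schwarz inequality and \eqref{rho} give $\int\omega\,d\Lambda\le Ch$ and
$\int\sqrt\omega\,d\Lambda\le C\sqrt h$. Since $\sqrt\omega$ is subadditive,
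\[
\int\omega\,d|J^+|\le C\int\omega\,d\Lambda+C\Big(\int\sqrt\omega\,d\Lambda\Big)^2\le Ch .
\]

For the last assertion we may replace $y\wedge1$ by $w(y)$, the difference being $O(y^2\wedge1)$. We
have $\int w\,dJ^+=1-e^{-I}=I+O(h)$, where
\[
I=\int e^{-q_0t}\Big(\int w(y^+)p_t(y)\,dy\Big)\frac{\varrho(dt)}t=O(\sqrt h).
\]
Let $\phi(y)=\frac1\pi\int_1^\infty(1-\cos\xi y)\xi^{-2}d\xi$. This function is bounded and equals
$|y|/2+O(y^2)$. Therefore $w(y^+)=\phi(y)+\frac12\sin y+O(y^2\wedge1)$. The last two terms have integral
$O(|t|e^{b|t|})$ against $p_t$, so they contribute $O(h)$ to $I$. For $\Re z\ge0$,
\[
\int_0^\infty e^{-q_0t}(1-e^{-tz})\frac{dt}t-\sum_{k\ge1}\frac{e^{-q_0kh}}k(1-e^{-khz})
=\ell(hq_0+hz)-\ell(hq_0).
\]
Using \eqref{AP} and Fubini's theorem for the term $\phi$, and then \eqref{ell}, we obtain
\[
I=\frac1\pi\int_1^\infty\Re\big[\ell(hq_0+h\psi(\xi))-\ell(hq_0)\big]\frac{d\xi}{\xi^2}+O(h)
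=\delta_n+O(h).\qedhere
\]
\end{proof}

The centered measures $\tilde J^\pm=J^\pm*\epsilon_{\mp\delta_n}$ are close to $\epsilon_0$ in the following
sense.

\begin{lem}\label{taylor}
Let $\omega\not\equiv0$ be a $\pm$weight such that $\omega(y)/y$ is nondecreasing on $(0,1]$. Let $\Theta$
be a continuous function from $\R$ to a Banach space, with $\sup\|\Theta\|\le1$, $\|\Theta'(0)\|\le1$ and
\[
\|\Theta(z)-\Theta(0)-z\Theta'(0)\|\le\omega(|z|)\qquad\text{for }|z|\le1 .
\]
Then $\big\|\int\Theta\,d\tilde J^\pm-\Theta(0)\big\|\le Ch$.
\end{lem}

\begin{proof}
We treat the upper sign. Choose $r\in(0,1]$ with $\omega(r)=h$. Then $h\le Cr$, and
$y\wedge1\le r+r\omega(y)/h$ for all $y\ge0$. Lemma~\ref{J} gives $\delta_n\le Cr$, whence
$\omega(\delta_n)\le Ch$. Now, for $y\ge0$,
\[
\big\|\Theta(y-\delta_n)-\Theta(0)-(y\wedge1-\delta_n)\Theta'(0)\big\|\le C\omega(y)+C\omega(\delta_n).
\]
We integrate against $J^+$ and apply Lemma~\ref{J} again.
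\end{proof}

We now return to the fixed maturity $T$. Let
\[
\Omega=\big\{q\in\mathbb C:\ \Re q\ge q_0-\tfrac12|\Im q|\tan\theta\big\},
\]
and let $\CC$ be its boundary, oriented upwards. For $q\in\Omega$, define
\begin{equation}\label{W}
W_q^\pm=\exp\int(e^{-qt}-e^{-q_0t})\,\mu_t^\pm\,\frac{dt}t,\qquad A_q^\pm=G^\pm*W_q^\pm .
\end{equation}
The integral is taken along the ray $\arg t=-\theta$ if $\Im q\ge0$, and along $\arg t=\theta$ otherwise.
On this ray $|e^{-qt}|\le|e^{-q_0t}|$, so that
\[
|e^{-qt}-e^{-q_0t}|\,e^{b|t|}\le\big(2\wedge|(q-q_0)t|\big)e^{-|t|}.
\]
The integral in \eqref{W} thus has norm at most $C\log(2+|q|)$, and $\|W_q^\pm\|\le C|q|^N$. By
Cauchy's theorem, both rays give the integral over $(0,\infty)$ when $q\ge q_0$ is real. Consequently
$W_q^\pm$ is holomorphic near $\Omega$, and $F^\pm*W_q^\pm=A_q^\pm*J^\pm$ is the analytic continuation of
$F_q^\pm$.

For a function $g$ and two complex measures $A$ and $A'$, we set
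\[
\Phi_x(A,A')=\iint\ind_{\{y\ge x\}}\,g(y+z)\,A(dy)A'(dz).
\]

\begin{prop}\label{rep}
Uniformly over $x>0$ and continuous functions $g$ with $|g|\le1$,
\begin{align}
\E\big[g(X_T)\ind_{\{M_T\ge x\}}\big]
&=\frac1{2\pi i}\int_\CC\Phi_x(A_q^+*J^+,A_q^-*J^-)\,e^{qT}\frac{dq}q,\label{repc}\\
\E\big[g(X_T)\ind_{\{M^n_T\ge x\}}\big]
&=\frac1{2\pi i}\int_\CC\Phi_x(A_q^+,A_q^-)\,e^{qT}\frac{dq}q+O(h).\label{repd}
\end{align}
\end{prop}

\begin{proof}
The left side of \eqref{repc} is a bounded right-continuous function of $T$. Its Laplace transform is
$\Phi_x(F_q^+,F_q^-)/q$, which grows polynomially in $\Omega$. We apply the inversion formula to a
primitive of sufficiently high order, move the line $\Re q=q_0$ to $\CC$, and differentiate. This
gives \eqref{repc}.

Let $\Omega_h=\Omega\cap\{|\Im q|\le\pi/h\}$ and $\CC_h=\CC\cap\Omega_h$. For real $q\ge q_0$, \eqref{AP} and
\eqref{spitzer} give
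\[
G_q^\pm=A_q^\pm*\exp(-E_q^\pm),\qquad E_q^\pm=\int(e^{-qt}-e^{-q_0t})\,\mu_t^\pm\,\frac{\varrho(dt)}t .
\]
On the support of $\varrho$ we have $\Re t\le h/2+|\Im t|\cot\theta$. Hence, for $q\in\Omega_h$,
\[
|e^{-qt}|\le C|e^{-q_0t}|\,e^{3\pi|\Im t|/(2h)} .
\]
By \eqref{rho}, $E_q^\pm$ is holomorphic near $\Omega_h$, and $\|E_q^\pm\|\le C|q|h$ on $\Omega_h$. So
$G_q^\pm$ extends holomorphically to $\Omega_h$, and $\|G_q^\pm-A_q^\pm\|\le Ch|q|^N$ on $\CC_h$.

Let $u_k=\E[g(X_{kh})\ind_{\{\max_{j\le k}X_{jh}\ge x\}}]$. Then
$\sum_ke^{-qkh}u_k=\Phi_x(G_q^+,G_q^-)/(1-e^{-qh})$, so that
\[
u_n=\frac1{2\pi i}\int_{q_0-i\pi/h}^{q_0+i\pi/h}\Phi_x(G_q^+,G_q^-)\,\frac{h\,e^{qT}}{1-e^{-qh}}\,dq .
\]
The integrand has no pole in $\Omega_h$. It has period $2\pi i/h$ for $\Re q\ge q_0$. By analytic
continuation, it takes the same values on the upper and lower horizontal sides of $\Omega_h$. We may
therefore replace the segment by $\CC_h$, on which $h/(1-e^{-qh})=1/q+O(h)$. Since $e^{qT}$ decreases
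exponentially along $\CC$, \eqref{repd} follows.
\end{proof}

\section{Regularity of the supremum}\label{sec:reg}

Set $U(r)=\E e^{-M_\ee/r}$ and $\hat U(r)=\E e^{m_\ee/r}$. The law $F^+$ is proportional to the
potential measure of a killed subordinator, the ladder height process \cite[Chapter VI]{Ber}. Hence
$r\mapsto F^+([0,r])$ is subadditive, and
\begin{equation}\label{bern}
\frac1{U(1/\lambda)}=1+\lambda\int_{[0,\infty)}e^{-\lambda y}\,\Pi(dy),
\end{equation}
where $\Pi$ is the sum of a multiple of $\epsilon_0$ and a nonincreasing density. In particular, $U$ is
nondecreasing and $U(r)/r$ is nonincreasing. The same holds for $\hat U$. We also set
\[
\rho(t)=\P(X_t>0),\qquad v(s)=\exp\Big(-\int_s^\infty e^{-q_0t}\rho(t)\frac{dt}t\Big).
\]

\begin{lem}\label{U}
\begin{enumerate}
\item[(i)] For $r\le1$, we have $U(r)\asymp v(\tau(r))$ and $rU(r)\le C\tau(r)$.
\item[(ii)] $\int_{[-1,0)}|y|\,U(|y|)\,\nu(dy)<\infty$.
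\item[(iii)] Under {\rm(H1)}, there is $\eta>0$ such that $U(r)\le Cr^\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{spitzer}, $-\log U(r)=\int_0^\infty e^{-q_0t}\,\E w(X_t^+/r)\,dt/t$. By \eqref{small}, the
range $t\le\tau(r)$ contributes $O(1)$. For $t>\tau(r)$ we have
\[
0\le\rho(t)-\E w(X_t^+/r)\le r\|p_t'\|\le Ce^{bt}r/a(t),
\]
and this error contributes $O(1)$ by \eqref{inv}. Thus $U(r)\asymp v(\tau(r))$. Multiplying by the
same estimate for $-X$, we get $U(r)\hat U(r)\asymp\tau(r)$. Finally, $\hat U(r)\ge r\hat U(1)$.

(ii) This is a consequence of Vigon's identities \cite{Vig}, but the direct proof is short. The jumps
of $e^{m_t}$ add up to at most $1$ in absolute value. The variable $X_\ee-m_\ee$ is independent of
$m_\ee$ and distributed as $M_\ee$. The compensation formula therefore gives
\[
1\ge\frac{\hat U(1)}{q_0}\int_{y<0}\E\,w\big((|y|-M_\ee)^+\big)\,\nu(dy).
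\]
For $|y|\le1$, the expectation is at least $c|y|F^+([0,|y|/2])$. By subadditivity,
$U(r)=\int_0^\infty e^{-s}F^+([0,rs])ds\le3F^+([0,r/2])$.

(iii) By \eqref{scale}, the exponent of $X_t/a(t)$, $t\le1$, has modulus at most $C(|\xi|+t)$ for
$|\xi|\le1$, and real part at least $c|\xi|$ for $|\xi|\ge1$. These variables are thus tight as $t\to0$,
and every limit law has a real analytic density. Such a law charges $(0,\infty)$, so
$\liminf_{t\to0}\rho(t)>0$. Hence $v(s)\le Cs^\eta$ for some $\eta>0$, and we apply (i).
\end{proof}

\begin{lem}\label{mod}
For $0<u\le1$, we have $\|\Delta_uG^+\|\le CU(u\vee a(h))^{1/2}$ and $\|\Delta_u^2F^+\|\le CU(u)$.
\end{lem}

\begin{proof}
Consider a Poisson process of points $(t,y)\in(0,\infty)^2$ with intensity $\nn(dt)p_t(y)dy$, and let
$S$ be the law of the sum of their second coordinates (compare \cite{PUB}). We use two choices of $\nn$,
each with a radius $r$.
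\begin{itemize}
\item If $\nn=\sum_{k\ge1}k^{-1}e^{-q_0kh}\epsilon_{kh}$, then $S=G^+$. We take $r=u\vee a(h)$.
\item If $\nn(dt)=e^{-q_0t}dt/(2t)$, then $S*S=F^+$. We take $r=u$.
\end{itemize}
It suffices to show that $\|\Delta_uS\|\le CU(r)^{1/2}$ in both cases.

Let $v_\nn(s)$ be the probability that no point has $t>s$. In the second case $v_\nn=v^{1/2}$. In the
first case $v_\nn(s)\le Cv(s)$ for $s\ge h$, because $e^{-q_0t}\rho(t)/t$ has derivative $O(t^{-2})$ by
Lemma~\ref{dens} and Cauchy's inequality. In both cases, for $t\ge\tau(r)$,
\[
v_\nn(t)\le CU(a(t))^{1/2}\le CU(r)^{1/2}(a(t)/r)^{1/2}.
\]
We single out the point with the largest $t$, breaking ties at random. The Mecke formula gives
\[
S=S_0+\int_{t>\tau(r)}(\ind_{(0,\infty)}p_t)*S_t\ \nn(dt),
\]
with positive measures such that $\|S_0\|\le v_\nn(\tau(r))$ and $\|S_t\|\le v_\nn(t)$. Since
$\|\Delta_u(\ind_{(0,\infty)}p_t)\|\le2u\|p_t'\|$, we obtain
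\[
\|\Delta_uS\|\le CU(r)^{1/2}\Big(1+\int_{t>\tau(r)}\big(r/a(t)\big)^{1/2}e^{bt}\,\nn(dt)\Big).
\]
The integral is bounded by \eqref{inv}.
\end{proof}

We shall use a dyadic decomposition. Fix an even Schwartz function $\Psi$ whose Fourier transform
equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$, and let $\Psi_j(y)=2^j\Psi(2^jy)$. The
dyadic blocks of a finite measure $f$ are $f_0=f*\Psi_0$ and $f_j=f*(\Psi_j-\Psi_{j-1})$, $j\ge1$. For
$k\le3$,
\begin{equation}\label{LP}
\|f_j^{(k)}\|\le C2^{jk}\|f_j\|\quad(j\ge0),\qquad\|f_j\|\le C\|\Delta_{2^{-j}}^kf\|\quad(j\ge1).
\end{equation}
Indeed, in each inequality the function on the left is obtained from the measure on the right by
convolution with a rescaled copy of a fixed Schwartz function.

Passing from second to first differences usually costs a logarithm. The monotonicity in \eqref{bern}
allows us to avoid this loss, which is essential for the rate $1/n$.

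\begin{prop}\label{mod1}
Under {\rm(H1)}, $\|\Delta_uF^+\|\le CU(u)$ for $0<u\le1$.
\end{prop}

\begin{proof}
Write $F=F^+$, and choose the integer $L\ge0$ with $2^{-L-1}<u\le2^{-L}$. Since $\Psi$ is even,
Lemma~\ref{mod} gives
\[
\|F-F*\Psi_L\|\le\frac12\int|\Psi_L(z)|\,\|\Delta_z^2F\|\,dz\le CU(2^{-L}).
\]
It is thus enough to show that $\|\sum_{j\le L}F_j'\|\le C2^LU(2^{-L})$.

Let $s_j=\Pi([0,2^{-j}])$. The function $r\mapsto\Pi([0,r])$ is concave and not identically zero. So
$s_j\ge2^{-j}s_0>0$, and \eqref{bern} gives $s_j\asymp2^{-j}/U(2^{-j})$. By \eqref{LP} and Lemma~\ref{mod},
\[
\|F_j^{(k)}\|\le C2^{j(k-1)}/s_j,\qquad k=0,1,2 .
\]
We split $\{1,\dots,L\}$ into the intervals on which $\lfloor\log_{3/2}s_j\rfloor$ is constant. Let
$\{i,\dots,k\}$ be one of them, so that $s_k\le s_i\le\frac32s_k$, and let $S=\sum_{j=i}^kF_j'$. Let
$\Pi_1$, $\Pi_2$, $\Pi_3$ be the restrictions of $\Pi$ to $[0,2^{-k}]$, $(2^{-k},2^{-i}]$ and
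$(2^{-i},\infty)$. Then
\[
s_kS=\Pi*S+(s_k\epsilon_0-\Pi_1)*S-\Pi_2*S-\Pi_3*S .
\]
Identity \eqref{bern} means that $(\Pi*F)'=\epsilon_0-F$. Hence
$\Pi*S=(\epsilon_0-F)*(\Psi_k-\Psi_{i-1})$ has bounded norm. Next,
\[
\|(s_k\epsilon_0-\Pi_1)*S\|\le s_k2^{-k}\|S'\|\le C,\qquad
\|\Pi_2*S\|\le(s_i-s_k)\|S\|\le\tfrac12s_k\|S\| .
\]
The density of $\Pi$ is nonincreasing, so that of $\Pi_3$ has variation at most $2^{i+1}s_i$. Therefore
\[
\|\Pi_3*S\|\le2^{i+1}s_i\sum_{j=i}^k\|F_j\|\le C .
\]
It follows that $\|S\|\le C/s_k$. These bounds increase geometrically along the intervals, so their
sum is at most $C/s_L\le C2^LU(2^{-L})$. The term $\|F_0'\|\le C$ obeys the same bound.
\end{proof}

We can now prove the continuity correction at an exponential time for Lipschitz functions.

\begin{prop}\label{BL}
Assume {\rm(H1)}. If $|\varphi|\le1$ and $\varphi$ is $1$-Lipschitz, then
\[
\Big|\int\varphi\,d\big(F^\pm*\epsilon_{\mp\delta_n}-G^\pm\big)\Big|\le Ch .
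\]
\end{prop}

\begin{proof}
By symmetry we consider the upper sign. We compare both measures with $F^+*J^-$.

Let $\Theta(z)=\int\varphi(y+z-\delta_n)F^+(dy)$. By Proposition~\ref{mod1} and Lemma~\ref{U}(iii), $F^+$
has a density, and $|\Theta'(z)-\Theta'(0)|\le CU(|z|)$ for $|z|\le1$. By Lemma~\ref{U}(i) and (ii),
$\omega(z)=zU(z)$, $z\le1$, is a $-$weight. Lemma~\ref{taylor} gives
\[
\int\varphi\,d\big(F^+*J^--F^+*\epsilon_{-\delta_n}\big)=\int\Theta\,d\tilde J^--\Theta(0)=O(h).
\]

On the other hand, $(F^+*J^--G^+)*G^-=R$, where
\[
R=F^+*F^--G^+*G^-=q_0\int_0^\infty e^{-q_0t}p_t\,dt
-(1-e^{-q_0h})\Big(\epsilon_0+\sum_{k\ge1}e^{-q_0kh}p_{kh}\Big).
\]
By \eqref{AP} and \eqref{rho}, $\|R\|\le Ch$. Let $\HH$ be the defective law, of mass $p<1$, of the
first strictly negative value of the walk killed at time $\ee$. Then $G^-=(1-p)\sum_{k\ge0}\HH^{*k}$,
and $G^-$ has the convolution inverse $\epsilon_0+(p\epsilon_0-\HH)/(1-p)$. Moreover,
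\[
\frac1{1-p}\int(1-e^y)\,\HH(dy)=\Big(\int e^y\,G^-(dy)\Big)^{-1}-1\le\frac1{\hat U(1)} .
\]
The integral of any translate of $\varphi$ against this inverse is therefore bounded by a constant.
We conclude that $|\int\varphi\,d(F^+*J^--G^+)|\le C\|R\|\le Ch$.
\end{proof}

\section{Comparison of the discrete and continuous expectations}\label{sec:proof}

The indicator of the barrier is not Lipschitz. We compensate for this by showing that the law of the
maximum is smoother away from the origin. Fix a smooth function $\chi$ with values in $[0,1]$, equal
to $0$ on $(-\infty,x_0/4]$ and to $1$ on $[x_0/2,\infty)$.

\begin{lem}\label{away}
For $q\in\CC$, we can write $\chi A_q^+=f+R$, where $\|R\|\le Ch|q|^N$ and $f$ is a finite sum of smooth
functions $\phi_j$, $j\ge0$, such that
\[
\|\phi_j^{(k)}\|\le C|q|^N\,2^{jk}\,\tau(2^{-j})\,U(2^{-j})^{1/4},\qquad k=0,1,2 .
\]
\end{lem}

\begin{proof}
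By \eqref{spitzer} and \eqref{W}, $A_q^+=\exp(\Lambda-\Lambda(\R)\epsilon_0)$, where
$\Lambda=\ind_{(0,\infty)}\int p_t\,\nn(dt)$ for a finite complex measure $\nn$ on $\Sigma$. The image of
$e^{b|t|}|\nn|(dt)$ under $t\mapsto|t|$ is at most
\[
\nn^*(ds)=2e^{-s}\frac{ds}s+\sum_{k\ge1}\frac{e^{-kh}}k\epsilon_{kh}(ds).
\]
Let $\Lambda_i=w^i\Lambda$ for $i=1,2$. The function $w^i$ vanishes to order $i$ at $0$.
Lemma~\ref{dens}, the Cauchy--Schwarz inequality and the bound $a(s)\le\sqrt s$ give, with $s=|t|$,
\[
\big\|(\ind_{(0,\infty)}w^ip_t)^{(k)}\big\|\le Ce^{bs}s^{i/2}a(s)^{-k},\qquad k\in\{0,i\}.
\]
Hence $\|\Lambda_i\|\le C$ and, for $0<u\le1$,
\[
\|\Delta_u^i\Lambda_i\|\le C\int s^{i/2}\Big(1\wedge\frac u{a(s)}\Big)^i\nn^*(ds)\le C\tau(u)^{i/2}\,l(u).
\]
Here we can take $l(u)=\log(2/u)$ by \eqref{inv}. Under (H2) we can take $l(u)=1$, since then
$u/a(s)\le C(\tau(u)/s)^{1/\alpha'}$ for $\tau(u)\le s\le1$.

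Multiplication by $e^{-y}$ is a homomorphism of the convolution algebra on $[0,\infty)$. Thus
\[
e^{-y}A_q^+=A_q^+*\exp(-\Lambda_1),\qquad e^{-2y}A_q^+=A_q^+*\exp(\Lambda_2-2\Lambda_1).
\]
It follows that $w^2A_q^+=G^+*W_q^+*Z$, where
\[
Z=\big(\epsilon_0-\exp(-\Lambda_1)\big)^{*2}+\exp(-2\Lambda_1)*\big(\exp(\Lambda_2)-\epsilon_0\big).
\]
The first term of $Z$ contains the factor $\Lambda_1*\Lambda_1$ and the second contains $\Lambda_2$, the
remaining factors having bounded norms. So $\|\Delta_u^2Z\|\le C\tau(u)l(u)^2$. By Lemma~\ref{mod},
\[
\|\Delta_u^3(w^2A_q^+)\|\le C|q|^N\tau(u)\,l(u)^2\,U(u\vee a(h))^{1/2}.
\]
Under either assumption, $l^2U^{1/4}$ is bounded (use Lemma~\ref{U}(iii) under (H1)). By \eqref{LP}, the
dyadic blocks of $w^2A_q^+$ with $2^{-j}\ge a(h)$ satisfy the bounds stated for $\phi_j$. By
\eqref{scale}, the norms of the other blocks add up to at most
$C|q|^Nh\,l(a(h))^2U(a(h))^{1/2}\le Ch|q|^N$. It remains to multiply by $\chi/w^2$, which is bounded
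together with its first two derivatives.
\end{proof}

The measure $(1-\chi)A_q^+$ is carried by $[0,x_0/2]$, and $|J^+|([x_0/2,\infty))\le Ch$ by
Lemma~\ref{J}. Therefore, for $x\ge x_0$ and for $J=J^+$ or $J=\tilde J^+$,
\begin{equation}\label{loc}
\big\|\ind_{[x,\infty)}(A_q^+*J-A_q^+)\big\|\le\|f*J-f\|+Ch|q|^N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{U}(iii), $U(r)^{1/4}\le Cr^{\eta}$ for some $\eta>0$. Since $\tau(r)\le Cr$, the function
$f$ of Lemma~\ref{away} satisfies $\|f\|+\|f'\|\le C|q|^N$. For $|z|\le1$, it also satisfies
$\|f(\cdot-z)-f+zf'\|\le C|q|^N\omega(|z|)$, where
\[
\omega(z)=\sum_{j\ge0}2^{-j\eta}\,\tau(2^{-j})\min(2^jz,4^jz^2),\qquad0\le z\le1 .
\]
Let us check that $\omega$ is a $+$weight. Clearly $\omega(z)/z$ is nondecreasing and $\omega(z)/z^2$ is
nonincreasing. By \eqref{scale} with $\alpha=1$, we have $\tau(2^{-j})\min(2^jz,4^jz^2)\le C\tau(z)$, so
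that $\omega\le C\tau$. The $\nu$-integral of this expression over $(0,2^{-j}]$ is bounded, by the
definition of $\tau$. So is its integral over each of the $j$ remaining dyadic subintervals of $(0,1]$,
since $\nu((r,\infty))\le C/\tau(r)$. Hence $\int_{(0,1]}\omega\,d\nu\le C\sum_j(1+j)2^{-j\eta}<\infty$.

We apply Lemma~\ref{taylor} to a multiple of $\Theta(z)=f(\cdot-z)\in L^1$ and obtain
$\|f*\tilde J^+-f\|\le Ch|q|^N$. Let $g$ be continuous with $|g|\le1$, and let $x\ge x_0$. By a change of
variables, and then by \eqref{loc} and Lemma~\ref{away},
\begin{align*}
\Phi_{x+\delta_n}(A_q^+*J^+,A_q^-*J^-)&=\Phi_x(A_q^+*\tilde J^+,A_q^-*\tilde J^-)\\
&=\Phi_x(A_q^+,A_q^-*\tilde J^-)+O(h|q|^N)\\
&=\Phi_x(A_q^+,A_q^-)+\Phi_x(f,A_q^-*\tilde J^--A_q^-)+O(h|q|^N).
\end{align*}
The middle term of the last line is the integral of $\varphi(z)=\int_x^\infty f(y)g(y+z)dy$ against
\[
A_q^-*\tilde J^--A_q^-=W_q^-*(F^-*\epsilon_{\delta_n}-G^-).
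\]
The function $\varphi$ is bounded by $\|f\|$. It is Lipschitz with constant $2\|f'\|$, because
$\ind_{[x,\infty)}f$ has variation at most $2\|f'\|$. By Proposition~\ref{BL}, the middle term is
$O(h|q|^N)$. Proposition~\ref{rep} now gives
\[
\E\big[g(X_T)\ind_{\{M_T\ge x+\delta_n\}}\big]-\E\big[g(X_T)\ind_{\{M^n_T\ge x\}}\big]=O(h).
\]
Continuous functions determine the total variation norm. Passing to complementary events, we get
$D_n(x,\delta_n)\le Ch$.

To deal with other shifts, take $g=1$ in \eqref{repd} and use $\sup|f|\le\|f'\|$. This gives
$\P(x\le M_T^n<x')\le C(x'-x+h)$ for $x_0\le x<x'$. We let $n\to\infty$ and recall that $x_0$ is
arbitrary. It follows that $M_T$ has a bounded density on $[x_0,\infty)$, so that
$D_n(x,d)\le D_n(x,\delta_n)+C|d-\delta_n|$.
\end{proof}

\section{Lower bounds in the presence of a Gaussian component}\label{sec:gauss}

In this section $\sigma>0$, and $\sigma B$ is the Brownian part of $X$. The barrier $x>0$ is fixed, and
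constants may depend on it. We set
\[
\vartheta(r)=r+\int_{|y|\le1}|y|\,(|y|\wedge r)\,\nu(dy).
\]
This function is concave and nondecreasing, and it tends to $0$ as $r\to0$.

\begin{lem}\label{shift}
As $h\to0$, we have $h+|\delta_n-\beta_1\sigma\sqrt h|\asymp\sqrt h\,\vartheta(\sqrt h)$.
\end{lem}

\begin{proof}
We first recall Siegmund's formula $\frac1\pi\int_0^\infty\ell(u^2/2)u^{-2}du=\beta_1$. For $z>0$, $\ell(z)$
is the increasing limit, as $K\to\infty$, of $\int_0^K(1-e^{-tz})dt/t-\sum_{k\le K}(1-e^{-kz})/k$. The
integral in question is thus $\lim_K(2\sqrt K-\sum_{k\le K}k^{-1/2})/\sqrt{2\pi}=\beta_1$.

Write $\psi(\xi)=\sigma^2\xi^2/2+\psi_1(\xi)$. Then $\Re\psi_1\ge0$, and
$|\psi_1(\xi)|\le C\xi^2\vartheta(1/\xi)$ for $\xi\ge1$. By Taylor's formula and \eqref{ell},
$\delta_n=\beta_1\sigma\sqrt h+I_1+I_2+O(h)$, where
\[
I_1=\frac h\pi\int_1^\infty\ell'\Big(\frac{h\sigma^2\xi^2}2\Big)\Re\psi_1(\xi)\frac{d\xi}{\xi^2},\qquad
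|I_2|\le C\int_1^\infty\frac{h^2\xi^2\vartheta(1/\xi)^2}{(1+h\xi^2)^2}\,d\xi .
\]
By concavity, $\vartheta(1/\xi)\le\vartheta(\sqrt h)\max(1,1/(\xi\sqrt h))$. Hence
$|I_2|\le C\sqrt h\,\vartheta(\sqrt h)^2$, which is negligible. For $z>0$ we have
$\ell'(z)=1/z-1/(e^z-1)\asymp1/(1+z)$. Moreover,
\[
\int_0^\infty\frac{h(1-\cos\xi y)}{\xi^2(1+h\xi^2)}\,d\xi
=\frac{\pi h}2\Big(|y|-\sqrt h\,\big(1-e^{-|y|/\sqrt h}\big)\Big)\asymp\sqrt h\,|y|\,(|y|\wedge\sqrt h).
\]
The jumps larger than $1$ and the range $\xi<1$ only contribute $O(h)$. Therefore
$h+I_1\asymp\sqrt h\,\vartheta(\sqrt h)$.
\end{proof}

\begin{lem}\label{lower}
There is $c>0$ such that
\begin{enumerate}
\item[(i)] $\P(y\le M_T<y')\ge c(y'-y)$ for $x\le y<y'\le x+1$;
\item[(ii)] $\P(X_T\ge x,\ M_T<x+d)\ge cd^2$ for $0\le d\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s>0$, we can write $X_t=Y_t+tZ$ on $[0,s]$, where the Gaussian variable $Z=\sigma B_s/s$ is
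independent of the process $Y$.

(i) Take $s=T$. The map $z\mapsto\sup_{t\le T}(Y_t+tz)$ is nondecreasing and $T$-Lipschitz, with limits
$0$ and $\infty$. If $K$ is large, then with probability at least $1/2$ it passes from below $x$ to
above $x+1$ within $[-K,K]$. The preimage of $[y,y')$ is then a subinterval of $[-K,K]$ of length at
least $(y'-y)/T$.

(ii) By time reversal, $(M_T-X_T,X_T)$ has the law of $(-m_T,X_T)$. Taking $\varepsilon=d/3$, it suffices
to show that, for small $\varepsilon$,
\begin{equation}\label{corner}
\P(m_T\ge-\varepsilon,\ x\le X_T\le x+\varepsilon)\ge c\varepsilon^2 .
\end{equation}
Fix $r\in(0,x]$ with $r^2\le\sigma^2T/32$, and let $\varepsilon\le r$. At the cost of a constant factor, we
may remove the jumps of $X$ larger than $r$ in absolute value. Let $\varsigma$ be the exit time from
$(-\varepsilon,r)$, so that $|X_\varsigma|\le2r$.

Suppose first that $X$ is a martingale, and let $p=\P(X_\varsigma\ge r)$. Optional stopping gives
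$p\ge\varepsilon/(3r)$ and $\sigma^2\E\varsigma\le\E X_\varsigma^2\le4r\E X_\varsigma^+\le8r^2p$. Hence
$\P(\varsigma>T/2)\le p/2$, and
\[
\P(\varsigma\le T/2,\ r\le X_\varsigma\le2r)\ge c\varepsilon .
\]
This inequality remains true in general. Indeed, an Esscher transform makes $X$ a martingale, and
its density at time $\varsigma$ is bounded above and below on this event.

Next, let $s\in[T/2,T]$ and $y\in[r,2r]$. For large $K$, the event
$\{\sup_{t\le s}|Y_t-tY_s/s|<r,\ |Y_s|\le K\}$ has probability bounded below, uniformly in $s$. To see
this, forbid the jumps above a small level, apply Doob's inequality to the compensated sum of the
others, and use the fact that a Brownian bridge is uniformly small with positive probability. On
this event, $y+X_s\ge x$ implies $y+m_s\ge0$. Integrating over $Z$, we get
\[
\P(y+m_s\ge0,\ x\le y+X_s\le x+\varepsilon)\ge c\varepsilon .
\]
The strong Markov property at $\varsigma$ now yields \eqref{corner}.
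\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bound in \eqref{two} is Theorem~\ref{main}. Taking $g=1$ and using Lemma~\ref{lower}(i) and
Theorem~\ref{main}, we get $D_n(x,d)\ge c|d-\delta_n|-C/n$. Taking $g=\ind_{[x,\infty)}$ and using
$M^n_T\ge X_T$ and Lemma~\ref{lower}(ii), we get $D_n(x,d)\ge cd^2$.

By Lemma~\ref{shift}, $\delta_n\asymp1/\sqrt n$. So $D_n(x,d)\ge c/n$ for large $n$: use the first
inequality if $d\le\delta_n/2$, and the second otherwise. Combining this with the first inequality
proves \eqref{two}. Formula \eqref{bgk} follows from \eqref{two} and Lemma~\ref{shift}. The last two
assertions follow by dominated and monotone convergence.
\end{proof}

\section{Processes of bounded variation and a counterexample}\label{sec:other}

\begin{proof}[Proof of Proposition~\ref{bv}]
(i) Take $x_0=x$ and $g=1$ in Proposition~\ref{rep}. By \eqref{loc}, it suffices to prove that
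$\|f*J^+-f\|\le Ch|q|^N$. Lemma~\ref{away} gives $\|\Delta_zf\|\le C|q|^N\omega(z)$ for $z\ge0$, where
\[
\omega(z)=\sum_{j\ge0}(1\wedge2^jz)\,\tau(2^{-j})\,U(2^{-j})^{1/4}.
\]
By Lemma~\ref{J}, we only have to show that this concave function is a $+$weight. Let
$\eta=(1-\alpha')/4$. The scaling properties of $\tau$ and the monotonicity of $U(r)$ and $U(r)/r$ give
$\omega\le C\tau U^\eta$ on $(0,1]$. It thus remains to check that
\begin{equation}\label{sum}
\sum_{r=2^{-j},\ j\ge0}\tau(r)\,U(r)^\eta\,\nu((r,\infty))<\infty .
\end{equation}
Let $t\le c_1\tau(r)$, with $c_1$ small. By \eqref{small}, the process deprived of its jumps in
$(r,\infty)$ is at least $-r$ at time $t$ with probability at least $1/2$. Requiring one such jump, we
get $\rho(t)\ge ct\,\nu((r,\infty))$. By Lemma~\ref{U}(i), the general term of \eqref{sum} is then at most
$C\int\rho(t)v(t)^\eta\,dt/t$, the integral being taken over $[c_1\tau(r)/2,c_1\tau(r)]$. These intervals
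have bounded overlap by \eqref{scale}. Finally,
$\int_0^1\rho(t)v(t)^\eta\,dt/t\le e^{q_0}\int_0^1v^{\eta-1}dv<\infty$.

\smallskip
In the two remaining cases, $\ee$ has rate $1$, and $G^\pm$ stands for $G_1^\pm$. Let $\gamma_0$ be the
drift and $\varsigma=\inf\{t:M_t\ge x\}$. By quasi-left-continuity, $X_\varsigma\ge x$ on
$\{\varsigma<\infty\}$. Since $X$ has bounded variation, $X_t/t\to\gamma_0$ almost surely as $t\to0$, and
$\E(M_h\wedge1)+\E(|m_h|\wedge1)\le Ch$. We denote by $Y$ an independent copy of $|m_h|$.

(ii) Since $\gamma_0<0$, the supremum is a step process. Its successive jumps before $\ee$ have a
defective law $\HH$ of mass $p<1$. The resolvent of a process of bounded variation with nonzero drift
has a bounded density \cite[Section II.5]{Ber}. By the compensation formula, $\HH$ has a density
bounded by $C\nu([z,\infty))\le C(1+1/z)$. If $k$ terms add up to at least $x$, one of them is at least
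$x/k$. So $\HH^{*k}$ has a density bounded by $Ckp^{k-1}(1+k/x)$ on $[x,\infty)$. Summing over $k$, we get
$\P(\varsigma<\ee,\ X_\varsigma\le x+z)\le Cz$. The strong Markov property then gives
\[
\P(M^n_T<x\le M_T)\le\P(\varsigma\le T,\ X_\varsigma<x+Y)\le C\E(Y\wedge1)\le Ch .
\]

(iii) Let $u_j=\P(\max_{0\le i\le j}X_{ih}<Y)$. By the strong Markov property at $\varsigma$ and at the
next monitoring date,
\begin{equation}\label{last}
\P(M^n_T<x\le M_T)\le\sum_{k=1}^n\P\big((k-1)h<\varsigma\le kh\big)\,u_{n-k}.
\end{equation}
The variables $X_t$ have no atoms, so $G^+(\{0\})G^-(\{0\})\le1-e^{-h}$. As $\gamma_0>0$, we have
$G^-(\{0\})\ge\P(m_\ee=0)>0$, and hence $G^+(\{0\})\le Ch$. The function $G^+([0,y])/G^+(\{0\})$ is the
renewal function of the ascending ladder heights of the killed walk. For small $h$, the law of these
heights gives mass at most $\P(X_h\le\gamma_0h/2)\le1/2$ to $[0,\gamma_0h/2]$. By subadditivity,
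$G^+([0,y])\le C(h+y\wedge1)$. Therefore
\[
\sum_{j\le n}u_j\le Ch^{-1}\E\,G^+([0,Y])\le C .
\]
If $(k-1)h\ge t_0$, the density of $X_{(k-1)h}$ is bounded by that supremum which bounds the density of
$X_{t_0}$. The probability in \eqref{last} is then at most $C\E(M_h\wedge1)\le Ch$, and these terms add up
to $O(h)$. For the other terms, $n-k\ge cn$ when $n$ is large, and $u_{n-k}\le C/n$ because $(u_j)$ is
nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
We take $X=\sum_{k\ge1}r_kS^k$, where the $S^k$ are independent continuous-time simple symmetric
random walks with jump rates $\lambda_k$, and $(r_k)$ is a decreasing sequence of negative powers of $2$.
The variances $s_k=\lambda_kr_k^2$, the steps $r_k$ and integers $n_k$ are chosen inductively, starting
from $s_1=1$.

Suppose that $s_k$ and all the parameters of smaller index are fixed. Write $r=r_k$,
$\lambda=s_k/r^2$, $S=S^k$ and $Z=\sum_{i\le k}r_iS^i$. The process $Z$ lives on $r\Z$, and both points
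$x\in\{1/3,2/3\}$ are at distance $r/3$ from this lattice. Let $L=\lfloor x/r\rfloor$ and
\[
e_n(x)=\P\big(M_1^n(Z)<x\le M_1(Z)\big),
\]
which tends to $0$ as $n\to\infty$. To bound it from below, consider the following paths. The walks
$S^1,\dots,S^{k-1}$ do not jump. The walk $S$ stays in $(-\infty,L]$, except in one interval of the grid,
which it enters at $L$ and in which it makes exactly two jumps, up and then down. This gives
\[
\liminf_{n\to\infty}n\,e_n(x)\ge e^{-(\lambda_1+\dots+\lambda_{k-1})}\,\frac{\lambda^2}8\,
\P\big(M_1(S)=0\big)\int_{1/2}^1\P\big(S_t=L,\ M_t(S)\le L\big)\,dt .
\]
By reflection, $\P(M_1(S)=0)=\P(S_1\in\{0,1\})$, and the integrand equals
\[
\P(S_t=L)-\P(S_t=L+2)=\frac{2(L+1)}{\lambda t}\,\P(S_t=L+1).
\]
As $r\to0$, $L$ is of order $\sqrt\lambda$. By the local limit theorem, the lower bound above is then
of order $\lambda^2\lambda^{-1/2}\lambda^{-1}=\sqrt\lambda$, and it tends to infinity. We can thus choose
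$r_k$ so small that $\lambda_kr_k\ge1$, and then $n_k\ge k$ so large that, for both values of $x$,
\[
\frac k{n_k}\le e_{n_k}(x)\le\P\big(M_1(Z)=(L+1)r\big)-\frac k{n_k}.
\]
These inequalities say that $\P(M_1^{n_k}(Z)<x)$ is at distance at least $k/n_k$ from every value of
the distribution function of $M_1(Z)$. To end the inductive step, we set
$s_{k+1}=\min\big(s_k/2,\,r_k^2/(72n_k)\big)$.

Since $\sum s_k<\infty$ and $\sum\lambda_kr_k=\infty$, $X$ is a L\'evy process of unbounded variation. By
Kolmogorov's inequality, $\sup_{t\le1}|X_t-Z_t|<r_k/6$ outside an event of probability at most $1/n_k$.
Let $d\in\R$. One of the two points $x+d$ is at distance at least $r_k/6$ from $r_k\Z$, because their
difference is $1/3$. For this $x$, replacing $X$ by $Z$ changes each of $\P(M_1^{n_k}<x)$ and
$\P(M_1<x+d)$ by at most $1/n_k$. These two probabilities therefore differ by at least $(k-2)/n_k$.
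\end{proof}

\end{document}
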